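\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\hht{\mathcal{T}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}

\begin{document}

\title{\bf\Large A short proof of the Frankl--Wang Theorem on\\
intersecting families with covering number three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl and Wang showed that for $k\geq 7$ and $n\geq 2k$ the largest
intersecting family $\hf\subset\binom{[n]}{k}$ with covering number at least
three has
$\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}+\binom{n-k-2}{k-3}+3$
members. We give a short proof whose only outside ingredient is the
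Hilton--Milner Theorem. The main step is to find an optimal family that is
already intersecting on a set of $2k$ vertices. After that no estimate depends
on $n$.

\vspace{6pt}
{\noindent\bf AMS classification:} 05D05.

\vspace{6pt}
{\noindent\bf Key words:} Intersecting families; covering number; shifting;
traces; Hilton--Milner Theorem.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. A {\it $k$-graph} is a
subfamily of $\binom{[n]}{k}$, the family of $k$-element subsets of $[n]$. A
family is {\it intersecting} if no two of its members are disjoint. It is a
{\it star} if some vertex, called a {\it center}, lies in all its members. Two
classical theorems bound the size of intersecting $k$-graphs.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{ekr}]
If $n\geq 2k>0$, then an intersecting family $\hf\subset\binom{[n]}{k}$ has at
most $\binom{n-1}{k-1}$ members.
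\end{thm}

\begin{thm}[Hilton--Milner \cite{HM67}]\label{thm-hm}
If $n>2k\geq 4$, then every intersecting family $\hf\subset\binom{[n]}{k}$ other
than a star satisfies
\[
|\hf|\leq \binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

A {\it transversal} of $\hf$ is a subset of $[n]$ that meets every member of
$\hf$. The smallest size of a transversal is the {\it covering number}
$\tau(\hf)$. Let $f(n,k,s)$ be the largest size of an intersecting family
$\hf\subset\binom{[n]}{k}$ with $\tau(\hf)\geq s$. Both bounds above are sharp,
so they give $f(n,k,1)$ and $f(n,k,2)$. For $s=3$ the relevant construction is
due to Frankl \cite{F80}.

\begin{example}\label{ex-g}
For $n\geq 2k\geq 8$, let $\hb$ consist of the three sets
\[
[2,k+1],\qquad \{2\}\cup[k+2,2k],\qquad \{3\}\cup[k+2,2k].
\]
Let $\ha$ consist of the $k$-subsets of $[n]$ that contain $1$ and meet all three
of them, and put $\hg(n,k)=\ha\cup\hb$.
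\end{example}

This family is intersecting, and no pair is a transversal of it. Indeed, a pair
containing $1$ misses a member of $\hb$. Any other pair misses some $\{1,u,v\}$
with $u\in[2,k+1]$, $v\in[k+2,2k]$, and hence misses a member of $\ha$. Thus
$f(n,k,3)\geq|\hg(n,k)|$, and by inclusion-exclusion
\[
|\hg(n,k)|=\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}
+\binom{n-2k}{k-1}+\binom{n-k-2}{k-3}+3.
\]

Frankl \cite{F80} proved that
\begin{align}\label{eq-f80}
f(n,k,3)=|\hg(n,k)|\quad\mbox{for } k\geq 4 \mbox{ and } n>n_0(k).
\end{align}
The purpose of this paper is to give a short proof of the following theorem,
which removes the assumption that $n$ is large.

\begin{thm}[Frankl--Wang \cite{FW}]\label{thm-main}
If $k\geq 7$ and $n\geq 2k$, then $f(n,k,3)=|\hg(n,k)|$.
\end{thm}

The proof in \cite{FW} analyses the graph of pairs that resist shifting. It
relies on several inequalities for cross-intersecting families and on long
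estimates of binomial coefficients in separate ranges of $n$. The sequel
\cite{FW2} supplies a missing subcase for $n=2k+1$ and settles $k=4,5,6$.
Kupavskii \cite{Ku} found a shorter proof for $k\geq 100$, based on a diversity
theorem, peeling and bipartite switching. Zhang \cite{Zhang} recently derived the
maximum again on the way to the second largest size of a maximal family. His
tools include the theorems of Kruskal--Katona and M\"ors and the
cross-intersection inequalities used in \cite{FW}.

We need only Theorem \ref{thm-hm} and one elementary inequality between binomial
coefficients. Call $\hf\subset\binom{[n]}{k}$ {\it optimal} if it is
intersecting, $\tau(\hf)\geq 3$ and $|\hf|=f(n,k,3)$. Call $Y\subset[n]$ a
{\it support} of $\hf$ if
\[
F\cap F'\cap Y\neq\emptyset\quad\mbox{for all } F,F'\in\hf.
\]
The new ingredient is the following statement.

\begin{prop}\label{prop-support}
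For $n\geq 2k\geq 8$, some optimal family has a support of size $2k$.
\end{prop}

We prove it in Section 2. In Section 3 we deduce Theorem \ref{thm-main} by
counting the traces of each size on the support. Section 4, which is not needed
for Theorem \ref{thm-main}, recovers the cases $k=4,5,6$ from two more known
results. We do not discuss uniqueness of the optimal family.

Several ideas are borrowed. The plan of shifting until $2k$ vertices form a
support, and then counting traces, is the one by which Frankl and F\"uredi
\cite{FF} proved Theorem \ref{thm-hm}. Minimizing the support is in the spirit of
the generating sets of Ahlswede and Khachatrian \cite{AK}. From \cite{FW} we take
the idea of applying only shifts that preserve $\tau\geq 3$, and three
observations on 3-element transversals: they witness every forbidden shift, they
form an intersecting family, and if this family is not a star then it contains a
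non-star on at most six vertices. What we use of these is proved below.

Throughout, $\hht^{(3)}(\hf)$ denotes the family of 3-element transversals of
$\hf$, and
\[
\hf(z)=\{F\setminus\{z\}\colon z\in F\in\hf\},\qquad
\hf(\bar z)=\{F\in\hf\colon z\notin F\}.
\]
We abbreviate $(F\setminus\{z\})\cup\{x\}$ to $F-z+x$.

\section{Shifting and supports of size $2k$}

This section contains the proof of Proposition \ref{prop-support}.

For distinct $x,z\in[n]$, the shift $S_{xz}(\hf)$ of \cite{ekr} arises from $\hf$
by replacing $F$ with $F-z+x$ whenever $z\in F$, $x\notin F$ and
$F-z+x\notin\hf$. We do not require $x<z$. A shift preserves $|\hf|$, and if it
changes $\hf$ then it decreases $|\hf(z)|$. Define
\[
N_{\hf}(z)=\left\{x\in[n]\setminus\{z\}\colon \{x,z\}\subset T
\mbox{ for some } T\in\hht^{(3)}(\hf)\right\}.
\]

\begin{lem}\label{lem-shift}
Let $\hf$ be optimal with support $Y$, and let $x,z\in Y$ be distinct with
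$x\notin N_{\hf}(z)$. Then $\hf'=S_{xz}(\hf)$ is optimal with support $Y$, and
$N_{\hf'}(z)\subset N_{\hf}(z)$.
\end{lem}

\begin{proof}
Suppose that $G,G'\in\hf'$ and $G\cap G'\cap Y=\emptyset$. The two sets are not
both in $\hf$. They are not both new either, since new sets contain $x$. So we
may assume that $G=F-z+x$ is the replacement of $F\in\hf$, while $G'\in\hf$ was
not replaced. Then $x\notin G'$ and $F\cap G'\cap Y=\{z\}$. As $G'$ was not
replaced, $G'-z+x\in\hf$. But this set misses $F\cap Y$, a contradiction. Thus
$Y$ is a support of $\hf'$, and in particular $\hf'$ is intersecting.

Let $T$ be a transversal of $\hf'$. Since $\hf(\bar z)\subset\hf'$, the set
$T\cup\{z\}$ is a transversal of $\hf$. This gives
$N_{\hf'}(z)\subset N_{\hf}(z)$. If $|T|\leq 2$, then $T$ misses some member of
$\hf$ but meets its replacement, so $x\in T$. Now $T\cup\{z\}\in\hht^{(3)}(\hf)$
contradicts $x\notin N_{\hf}(z)$. Hence $\tau(\hf')\geq 3$.
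\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-support}]
Consider all triples $(\hf,Y,z)$ in which $\hf$ is optimal, $Y$ is a support of
$\hf$ with $|Y|\geq 2k$, and $z\in Y$. They exist, since we may take $Y=[n]$.
Choose a triple that minimizes
\[
\mbox{first } |Y|,\qquad \mbox{then } |N_{\hf}(z)|,\qquad \mbox{then } |\hf(z)|.
\]
We assume $|Y|\geq 2k+1$ and derive a contradiction.

Write $N=N_{\hf}$ and $\hht=\hht^{(3)}(\hf)$. By optimality, every $k$-set
containing a transversal belongs to $\hf$. Two disjoint members of $\hht$ would
extend to disjoint $k$-sets, so $\hht$ is intersecting.

By Lemma \ref{lem-shift} and the choice of the triple, $S_{xz}(\hf)=\hf$ for all
$x\in Y\setminus\{z\}$ outside $N(z)$. In other words,
\begin{align}\label{eq-stable}
\mbox{if } z\in F\in\hf,\ x\in Y\setminus F \mbox{ and } F-z+x\notin\hf,
\mbox{ then } x\in N(z).
\end{align}

\begin{claim}\label{claim-M}
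There is $M\in\hf$ with $Y\setminus M\subset N(z)$.
\end{claim}

\begin{proof}
By the minimality of $|Y|$, the set $Y\setminus\{z\}$ is not a support. Hence
$F\cap F'\cap Y=\{z\}$ for some $F,F'\in\hf$. Pick $x\in Y\setminus(F\cup F')$.
The set $F-z+x$ misses $F'\cap Y$, so it is not in $\hf$, and $x\in N(z)$ by
\eqref{eq-stable}. In particular $z$ lies in some $T\in\hht$.

As $T\setminus\{z\}$ is not a transversal, some $M\in\hf$ satisfies
$M\cap T=\{z\}$. Let $y\in Y\setminus M$. If $y\in T$, then $y\in N(z)$ by
definition. If $y\notin T$, then $M-z+y$ misses $T$, so it is not in $\hf$, and
$y\in N(z)$ by \eqref{eq-stable}.
\end{proof}

The choice of $z$ now yields
\begin{align}\label{eq-large}
|N(y)|\geq|N(z)|\geq k+1\geq 5\quad\mbox{for all } y\in Y.
\end{align}

\begin{claim}
$\hht$ is a star.
\end{claim}

\begin{proof}
Suppose not. We first find a set $X$ with $|X|\leq 6$ and $|T\cap X|\geq 2$ for
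all $T\in\hht$. If every two members of $\hht$ share at least two vertices, let
$X$ be any member. Otherwise choose $T_1,T_2,T_3\in\hht$ with
$T_1\cap T_2=\{v\}$ and $v\notin T_3$, and let $X=T_1\cup T_2\cup T_3$. Then
$|X|\leq 6$, because $T_3$ meets $T_1$ and $T_2$ in different vertices. Every
$T\in\hht$ meets all three sets and these have no common vertex, so
$|T\cap X|\geq 2$.

Take distinct $y,y'\in Y\setminus X$. Then $N(y),N(y')\subset X$, which already
contradicts \eqref{eq-large} if $k\geq 6$. In general, $\hht(y)$ and $\hht(y')$
are graphs on $X$, and each edge of one meets each edge of the other. Two
disjoint edges in $\hht(y)$ would force $|N(y')|\leq 4$. So $\hht(y)$ is an
intersecting graph whose edges cover at least five vertices, that is, a star with
at least four edges. Its center lies in every $T\in\hht$ containing $y$. It also
lies in every $T\in\hht$ avoiding $y$, since such a $T$ meets all these edges.
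Thus $\hht$ is a star after all.
\end{proof}

Let $c$ be a center of $\hht$. For $y\in Y\setminus\{c\}$ choose $L_y\in\hf$
disjoint from $\{c,y\}$. If $x\in N(y)\setminus\{c\}$, then $\{c,x,y\}\in\hht$
and so $x\in L_y$. Therefore
\[
N(y)\subset L_y\cup\{c\}\quad\mbox{and}\quad |N(y)|\leq k+1.
\]
By \eqref{eq-large} every $y\in Y\setminus\{c\}$ lies in a member of $\hht$,
whence $|N(c)|\geq 2k>k+1$. The choice of $z$ therefore gives $z\neq c$. By Claim
\ref{claim-M},
\[
Y\setminus M\subset N(z)\subset L_z\cup\{c\}.
\]
The first set has at least $k+1$ elements and the last has exactly $k+1$, so they
are equal. Hence $L_z\cap M=\emptyset$, although $\hf$ is intersecting. This
contradiction shows that $|Y|=2k$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}

We begin with two lemmas about the numbers
\[
s_j=2\binom{k-1}{j}+\binom{k-2}{j-1},\qquad 1\leq j\leq k-1.
\]
The first bounds the shadow of a family with prescribed union. Bounds of this
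kind go back to M\"ors \cite{Mors}, and a related count appears in \cite{Ku}. The
case that we need has a direct proof.

\begin{lem}\label{lem-shadow}
Let $k\geq 3$ and $1\leq j\leq k-1$. If the union of the $(k-1)$-sets
$C_1,\ldots,C_m$ has $2k-1$ elements, then at least $s_j$ sets of size $j$ are
contained in some $C_t$.
\end{lem}

\begin{proof}
Let $a_t$ be the number of elements of $C_t$ outside
$C_1\cup\cdots\cup C_{t-1}$. Then $0\leq a_t\leq k-1$ and $\sum_t a_t=2k-1$. Put
\[
\varphi(a)=\binom{k-1}{j}-\binom{k-1-a}{j}.
\]
Exactly $\varphi(a_t)$ of the $j$-subsets of $C_t$ contain at least one of these
$a_t$ elements, and none of them lies in an earlier set. So it suffices to show
$\sum_t\varphi(a_t)\geq s_j$.

The differences $\varphi(a)-\varphi(a-1)=\binom{k-1-a}{j-1}$ are non-increasing.
Hence replacing two terms $a,b$ of the sequence $(a_t)$, where $0<a\leq b<k-1$,
by $a-1,b+1$ does not increase $\sum_t\varphi(a_t)$. Each such step increases
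$\sum_t a_t^2$, and when no step is possible the non-zero terms are $k-1,k-1,1$.
Thus $\sum_t\varphi(a_t)\geq 2\varphi(k-1)+\varphi(1)=s_j$.
\end{proof}

\begin{lem}\label{lem-binom}
For $k\geq 7$ and $2\leq j\leq k-2$,
\begin{align}\label{eq-binom}
\binom{2k-2-j}{j}\geq 3\binom{k-1}{j}\geq s_j+1.
\end{align}
\end{lem}

\begin{proof}
The second inequality holds because $3\binom{k-1}{j}-s_j=\binom{k-2}{j}\geq 1$.
For the first, put $d=k-1-j\geq 1$. The ratio
\[
\rho(j,d)=\binom{2k-2-j}{j}\Big/\binom{k-1}{j}=\prod_{t=1}^{j}\frac{2d+t}{d+t}
\]
increases in both $j$ and $d$. Since $j+d\geq 6$, it is at least $\rho(2,4)=3$
for $j=2$, at least $\rho(3,3)=21/5$ for $j=3$, and at least $\rho(4,1)=3$ for
$j\geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first count $\hg(n,k)$ according to intersections with $[2k]$. A $j$-subset of
$[2,2k]$ misses a member of $\hb$ if and only if it lies in one of
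\[
[k+2,2k],\qquad [3,k+1],\qquad \{2\}\cup[4,k+1].
\]
For $1\leq j\leq k-1$ there are exactly $s_j$ such subsets. Since $s_1=2k-1$ and
$s_{k-1}=3=|\hb|$, we obtain
\begin{align}\label{eq-G}
|\hg(n,k)|=\sum_{i=3}^{k}g_i\binom{n-2k}{k-i},
\end{align}
where $g_k=\binom{2k-1}{k-1}$ and $g_i=\binom{2k-1}{i-1}-s_{i-1}$ for
$3\leq i\leq k-1$.

By Proposition \ref{prop-support}, after relabeling there is an optimal family
$\hf$ with support $[2k]$. Call the sets $F\cap[2k]$, $F\in\hf$, its
{\it traces}, and let $\hf_i$ be the family of traces of size $i$. Each $\hf_i$
is intersecting. Every trace is a transversal of $\hf$, so $\hf_i=\emptyset$ for
$i\leq 2$. Consequently
\[
|\hf|\leq\sum_{i=3}^{k}|\hf_i|\binom{n-2k}{k-i},
\]
and by \eqref{eq-G} it is enough to prove
\begin{align}\label{eq-layer}
|\hf_i|\leq g_i\quad\mbox{for } 3\leq i\leq k.
\end{align}

The family $\hf_k$ contains at most one of any two complementary $k$-subsets of
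$[2k]$, so $|\hf_k|\leq\frac12\binom{2k}{k}=g_k$. Let $3\leq i\leq k-1$ and put
$j=i-1$.

\vspace{3pt}
{\noindent\bf Case 1.} $\hf_i$ is a star with center $c\in[2k]$.
\vspace{3pt}

Let $V=[2k]\setminus\{c\}$. For each $v\in V$, use $\tau(\hf)\geq 3$ to choose
$F_v\in\hf$ disjoint from $\{c,v\}$. As $|V\setminus F_v|\geq k-1$, there is a
$(k-1)$-set $C_v$ with $v\in C_v\subset V\setminus F_v$. The union of the sets
$C_v$ is $V$. If $E\subset C_v$, then $E\cup\{c\}$ misses $F_v$ and is therefore
not a trace. Lemma \ref{lem-shadow} gives
$|\hf_i|\leq\binom{2k-1}{j}-s_j=g_i$.

\vspace{3pt}
{\noindent\bf Case 2.} $\hf_i$ is not a star.
\vspace{3pt}

Since $2k>2i$, Theorem \ref{thm-hm} applies to $\hf_i\subset\binom{[2k]}{i}$.
Together with \eqref{eq-binom} it gives
\[
|\hf_i|\leq\binom{2k-1}{j}-\binom{2k-2-j}{j}+1\leq\binom{2k-1}{j}-s_j=g_i.
\]

This proves \eqref{eq-layer}, so $f(n,k,3)\leq|\hg(n,k)|$. Example \ref{ex-g}
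gives the reverse inequality.
\end{proof}

\section{The case $4\leq k\leq 6$}

The same argument leads to the main result of \cite{FW2}, if we also use
\eqref{eq-f80} and the following theorem.

\begin{thm}[\cite{HM67,HK}]\label{thm-hk}
Let $n>2k\geq 8$ and let $\hf\subset\binom{[n]}{k}$ be intersecting. If
$|\hf(\bar c)|\geq 2$ for every $c\in[n]$, then
\[
|\hf|\leq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2.
\]
\end{thm}

\begin{thm}[\cite{FW2}]
If $4\leq k\leq 6$ and $n\geq 2k$, then $f(n,k,3)=|\hg(n,k)|$.
\end{thm}

\begin{proof}
We keep the notation of Section 3, where $k\geq 7$ was used only in Case 2. So we
must prove \eqref{eq-layer} when $3\leq i\leq k-1$ and $\hf_i$ is not a star. For
$k=6$ and $i=4,5$, inequality \eqref{eq-binom} remains true, because
$\rho(3,2)=7/2$ and $\rho(4,1)=3$. Two cases are left.

\vspace{3pt}
{\noindent\bf Case 1.} $i=3$.
\vspace{3pt}

For large $m$, take all $k$-subsets of $[m]$ whose intersection with $[2k]$ is a
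trace of $\hf$. This family is intersecting. Its covering number is at least
three, since any pair misses some trace and that trace can be extended outside
the pair. By \eqref{eq-f80} and \eqref{eq-G},
\[
|\hf_3|\binom{m-2k}{k-3}\leq|\hg(m,k)|=(g_3+o(1))\binom{m-2k}{k-3}
\]
as $m\to\infty$. Hence $|\hf_3|\leq g_3$.

\vspace{3pt}
{\noindent\bf Case 2.} $k=5$ and $i=4$.
\vspace{3pt}

Here $g_4=73$, while the bound of Theorem \ref{thm-hk} for subfamilies of
$\binom{[10]}{4}$ is $70$. So we may assume that some $c\in[10]$ lies in all
members of $\hf_4$ except one, say $B$. Let $V=[10]\setminus\{c\}$, fix $v\in B$,
and choose the 4-set $C_v$ as in Section 3. If $E$ is one of the ten triples in
$V\setminus B$, or one of the three triples in $C_v$ containing $v$, then
$E\cup\{c\}$ is not a trace. Thus $|\hf_4|\leq\binom{9}{3}-13+1=72$.
\end{proof}

\end{document}
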